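# The syzygies of the universal ring for length two resolutions of modules of positive rank

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Let $e,f,g$ be positive integers such that $r_1=f-e\ge 1$ and $r_0=g-r_1\ge 0$. A resolution of format $(e,f,g)$ over a commutative noetherian ring $S$ is an acyclic complex
$$0\to S^e\xrightarrow{\ \phi\ }S^f\xrightarrow{\ \psi\ }S^g .$$
The module it resolves has rank $r_0$. By a theorem of Hochster [Ho], every such resolution arises by a unique base change from a single one, defined over the *universal ring* of the format. This ring is generated by the entries of $\phi$ and $\psi$ and the $\binom g{r_1}$ multipliers of Buchsbaum and Eisenbud [BE]; see Huneke [Hu]. Its relations and its equivariant structure were found by Pragacz and Weyman [PW] and, over an arbitrary base, by Tchernev [T].

Less is known about its syzygies. For $r_1=1$ it is a polynomial ring. For $r_0=0$ there is only one multiplier. In that case Kustin and Miller [KM] treated $e=1$. For all $e$, Kustin [K06] built a non-minimal resolution over $\mathbf Z$ and showed that the Betti numbers can depend on the characteristic, and Kustin and Weyman [KW] determined the terms of the minimal resolution in characteristic zero. For $r_0>0$ and $r_1\ge2$ we know of two earlier families, both with $e=1$. If $r_0=1$, the defining ideal is the ideal $I_1(uX)+I_1(Xv)+I_1(vu-\operatorname{Adj}X)$ resolved by Kustin [K95]. If $r_1=2$, it is an ideal of $4\times4$ Pfaffians, resolved in [JPW].

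This paper drops the hypothesis $r_0=0$ from [KW] and places no restriction on $e$. Let $C$ be the universal ring over a field of characteristic zero. Let $A$ be the polynomial ring on the entries of $\phi$ and $\psi$, and let $B$ be the polynomial ring on these entries and the multipliers.

- For **every format**, Theorem 1 lists the terms of the minimal free resolution of $C$ over $A$.
- For **all formats with $r_0=1$**, which are the formats of ideals of projective dimension two, Theorem 2 lists the terms of the minimal free resolution of $C$ over $B$. Theorem 3 does the same for **all formats with $r_1=2$**.
- For **every format**, Theorem 4 expresses $\operatorname{Tor}^B_i(C,\mathbf K)$ through the cohomology of vector bundles on one Grassmannian. The formula is exact for $i\le e$, and for all $i$ outside two boundary families of isotypic components. It is exact throughout if and only if $r_0=0$ or $r_1\le2$.

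We do not obtain a closed list over $B$ when $r_0\ge2$ and $r_1\ge3$, and we do not write down the differentials. Theorem 4 shows that a list for all formats would contain the syzygies of the Plücker embedding of every Grassmannian. To our knowledge these are unknown.

**From now on $\mathbf K$ is a field of characteristic zero and $r=r_1$.** Everything is defined over $\mathbf Q$, so we may take $\mathbf K$ algebraically closed. Let $E,F,G$ be vector spaces of dimensions $e,f,g$, and put
$$V=G^*,\qquad \Delta=\det E^*\otimes\det F,\qquad U={\textstyle\bigwedge^r}V\otimes\Delta,$$
$$A=\operatorname{Sym}(E\otimes F^*\oplus F\otimes V),\qquad B=A\otimes\operatorname{Sym}(U).$$
The space $U$ is spanned by the multipliers $a$. They are characterized by the relations
$$\det\psi(\mathsf J,\bar{\mathsf I})=\pm\,a_{\mathsf J}\det\phi(\mathsf I).\tag{$*$}$$
Here $\mathsf J$ is a set of $r$ rows of $\psi$, $\mathsf I$ is a set of $e$ rows of $\phi$, and $\bar{\mathsf I}$ is the complement of $\mathsf I$. The sign is that of the permutation $(\bar{\mathsf I},\mathsf I)$, up to an overall convention. We write $A(V),B(V),C(V)$ when $V$ varies.

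All constructions are equivariant for $\mathrm{GL}(E)\times\mathrm{GL}(F)\times\mathrm{GL}(V)$. The degrees in $E$ and $V$ give $\phi,\psi,a$ the bidegrees $(1,0),(0,1),(-e,r)$. Thus a representation determines its own bidegree, and we omit twists. The grading with $\deg\phi=1$ and $\deg\psi=e+1$ is positive. Hence $C$ has a minimal graded free resolution over $\Lambda=A$ and over $\Lambda=B$. Its $i$-th term is $\operatorname{Tor}^\Lambda_i(C)\otimes\Lambda$, where $\operatorname{Tor}^\Lambda_i(-)$ stands for $\operatorname{Tor}^\Lambda_i(-,\mathbf K)$. The resolution over $A$ has finite length and finitely many generators in each bidegree.

We write $S_\lambda$ for the Schur functor of highest weight $\lambda$, and $\lambda'$ for the conjugate partition. The notation $\lambda\subset(m^n)$ means $m\ge\lambda_1\ge\dots\ge\lambda_n\ge0$, and $\lambda+t$ is obtained by adding $t$ to all $n$ entries. For partitions $\lambda=(\lambda_1,\dots,\lambda_e)$ and $\mu=(\mu_1,\dots,\mu_{r-1})$ put
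$$P_{\lambda,\mu}=S_\lambda E\otimes S_{(\mu_1,\dots,\mu_{r-1},0,-\lambda_e,\dots,-\lambda_1)}F .$$
We use the following known facts about $C$ ([Ho], [Hu], [PW], [T]; for this form of (b), see the introduction and Proposition 1 of [KW]).

**Proposition 1.** *(a) The ring $C=B/J$ is a domain. The ideal $J$ consists of the polynomials vanishing on all triples $(\phi,\psi,a)$ such that $0\to E\to F\to G$ is exact and $(*)$ holds.*

*(b) If $g=r$, then $J$ is generated by the entries of $\psi\phi$ and the relations $(*)$, and*
$$C=\bigoplus_{\lambda,\mu}\ \bigoplus_{t\ge0}\ (P_{\lambda,\mu}\otimes S_\mu V)\cdot a^t .$$

Section one recalls the tools. Section two degenerates $C$ to a ring $\bar C$ whose syzygies are given by the geometric technique. For $r_0=0$ the two rings have the same Betti numbers over $B$, but in general they do not, and the main work is to find the terms that cancel. This is done over $A$ in section three and over $B$ in section four.

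## 1. The geometric technique.

Put $\rho=(g-1,\dots,1,0)$. For a set $\Sigma$ of $g$ integers, let $V[\Sigma]=S_\kappa V$, where $\kappa+\rho$ lists $\Sigma$ in decreasing order. Call $w\in\mathbf Z^g$ *regular* if $w+\rho$ has distinct entries. In that case let $\Sigma(w)$ be the set of these entries, and let $\ell(w)$ be the number of pairs of them that appear in increasing order.

**Proposition 2 (Bott; [W, Corollary 4.1.9]).** *Let $0\to\mathcal R\to V\otimes\mathcal O\to\mathcal Q\to0$ be the tautological sequence on a Grassmannian, and let $w=(\lambda,\mu)$. If $w$ is not regular, then $S_\lambda\mathcal Q\otimes S_\mu\mathcal R$ has no cohomology. If $w$ is regular, then its only cohomology is $V[\Sigma(w)]$, in degree $\ell(w)$.*

We use the technique of [W, Chapter 5] in the following form. Let $\Lambda=\operatorname{Sym}(\Lambda_1)$ be a polynomial ring. Let $\mathcal F$ be a quasi-coherent sheaf of $\mathcal O\otimes\Lambda$-modules on a projective variety, with no higher cohomology. The terms of the Koszul complex $\operatorname{Kos}_\Lambda(\mathcal F)=\bigwedge^\bullet\Lambda_1\otimes\mathcal F$ have no higher cohomology either, so
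$$\operatorname{Tor}^\Lambda_i(H^0(\mathcal F))=\mathbb H^{-i}(\operatorname{Kos}_\Lambda(\mathcal F)).\tag{1}$$
In particular, there is a spectral sequence in which $H^j$ of the $n$-th homology sheaf of $\operatorname{Kos}_\Lambda(\mathcal F)$ contributes to $\operatorname{Tor}_{n-j}$.

Two Grassmannians occur. Let $X$ parametrize the quotients of $V$ of rank $r$, and $Y$ those of rank $r-1$. Their tautological sequences are
$$0\to\mathcal S\to V\otimes\mathcal O_X\to\mathcal W\to0,\qquad 0\to\mathcal R\to V\otimes\mathcal O_Y\to\mathcal Q\to0 .$$
The rank of $\mathcal R$ is $s=r_0+1$. We put
$$\mathcal L=\det\mathcal W\otimes\Delta,\qquad \eta=\det\mathcal Q\otimes\mathcal R\otimes\Delta,\qquad \mathcal M=\ker\Big({\textstyle\bigwedge^r}V\otimes\mathcal O_Y\twoheadrightarrow\det\mathcal Q\otimes\mathcal R\Big).$$
Both $\mathcal L$ and $\eta$ are quotients of the trivial bundle $U$.

## 2. The resolutions of $\bar C$.

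Applying the construction $W\mapsto C(W)$ to the fibres of $\mathcal W$ gives a sheaf of $B$-algebras $\mathcal C$ on $X$. By Proposition 1(b),
$$\mathcal C=\bigoplus_{\lambda,\mu,t}P_{\lambda,\mu}\otimes S_\mu\mathcal W\otimes\mathcal L^t .$$

**Proposition 3.** *The sheaf $\mathcal C$ has no higher cohomology, and*
$$C=H^0(X,\mathcal C)=\bigoplus_{\lambda,\mu,t}P_{\lambda,\mu}\otimes S_{(\mu+t,\,t)}V\otimes\Delta^t .$$

*Proof.* The vanishing and the second equality follow from Proposition 2. The summands are irreducible and pairwise non-isomorphic, so the image of $B$ in $H^0(X,\mathcal C)$ is a sum of some of them. It contains all of them, because $B$ surjects onto each fibre $C(W)$. Every triple in Proposition 1(a) comes from a triple for $C(W)$ with $W^*=\operatorname{im}\psi$, and conversely. So the kernel of $B\to H^0(X,\mathcal C)$ is $J$. $\bullet$

This decomposition is the one found in [PW].

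**Definition.** Filter $C$ by the ideals $H^0(X,\mathcal L^t\mathcal C)$, $t\ge0$, and let $\bar C$ be the associated graded $B$-algebra. We call $t$ the *$a$-degree*. The elements of $A$ have $a$-degree $0$, and those of $U$ have $a$-degree $1$.

For a space $Q$ of dimension $r-1$, let $D(Q)$ be the quotient of $\operatorname{Sym}(E\otimes F^*\oplus F\otimes Q)$ by the entries of $\psi\phi$. These entries span a copy of $E\otimes Q$. The next statement extends the construction of [KW, Propositions 8 and 9].

**Proposition 4.** *The $e(r-1)$ equations of $D(Q)$ form a regular sequence. The sheaf of $B$-algebras $\mathcal D=D(\mathcal Q)\otimes\operatorname{Sym}(\eta)$ on $Y$ has no higher cohomology, and $H^0(Y,\mathcal D)=\bar C$.*

*Proof.* Let $W=Q\oplus\mathbf K$, and let $\mathbf K^*$ scale the second summand. All weights on $B(W)$ are non-negative, and $a$ and the relations $(*)$ have weight one. So $D(Q)$ is the part of $C(W)$ of weight zero. It is therefore a domain, equal to $\bigoplus P_{\lambda,\mu}\otimes S_\mu Q$. Where $\phi$ is injective, its equations are independent linear conditions on $\psi$. Hence they generate a prime ideal of height $e(r-1)$, and they form a regular sequence.

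Now let $Q$ range over the projective space $\mathbf P$ of rank $r-1$ quotients of $W$. There is a natural map $C(W)/(a)\to H^0(\mathbf P,D(\mathcal Q))$. Both sides are $\bigoplus P_{\lambda,\mu}\otimes S_\mu W$. The left side surjects onto each fibre $D(Q)$, so the map is non-zero on each summand, and it is an isomorphism.

Finally, consider $D(\mathcal Q)\otimes\operatorname{Sym}(\mathcal L)$ on the variety of flags $V\to\mathcal W\to\mathcal Q$. It has no higher direct images on $X$ or on $Y$. By the previous paragraph, its direct image on $X$ is $\bigoplus_t\mathcal L^t\mathcal C/\mathcal L^{t+1}\mathcal C$, which has sections $\bar C$ and no higher cohomology. Over $Y$, the flag variety is the bundle of rank one quotients $\mathcal R/\mathcal S$ of $\mathcal R$, and $\det\mathcal W=\det\mathcal Q\otimes\mathcal R/\mathcal S$. So the direct image on $Y$ is $\mathcal D$. $\bullet$

For $\nu\subset(e^{r-1})$, $\alpha\subset(f^s)$ and $t\ge0$, put
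$$[\nu,\alpha,t]=S_{\nu'}E\otimes S_{\alpha'}F\otimes\Delta^t .$$

**Proposition 5.** *With sums taken over all such $\nu,\alpha,t$,*
$$\operatorname{Tor}^B_i(\bar C)=\bigoplus\,[\nu,\alpha,t]\otimes H^{|\nu|+|\alpha|+t-i}\big(Y,\ S_\nu\mathcal Q\otimes S_\alpha\mathcal R\otimes{\textstyle\bigwedge^t}\mathcal M\big),\tag{2}$$
$$\operatorname{Tor}^A_i(\bar C)=\bigoplus\,[\nu,\alpha,t]\otimes H^{|\nu|+|\alpha|-i}\big(Y,\ S_{\nu+t}\mathcal Q\otimes S_\alpha\mathcal R\otimes\operatorname{Sym}^t\mathcal R\big).\tag{3}$$
*In both formulas $t$ is the $a$-degree.*

*Proof.* By Proposition 4, $\mathcal D$ is locally the quotient of $\mathcal O_Y\otimes B$ by a regular sequence. So the homology of $\operatorname{Kos}_B(\mathcal D)$ is the exterior algebra on the bundle of minimal equations
$$\xi=E\otimes\mathcal Q\ \oplus\ F\otimes\mathcal R\ \oplus\ \mathcal M\otimes\Delta .$$
The sheaf $\mathcal D$ is graded by the separate degrees in $\phi,\psi,a$, and the three summands have degrees $(1,1,0)$, $(0,1,0)$, $(0,0,1)$. On $\bigwedge^n\xi$ the last two degrees add up to $n$. The differentials of the spectral sequence of section one preserve degrees and change $n$, so they vanish. The Cauchy formula now gives (2).

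In the same way, the $n$-th homology of $\operatorname{Kos}_A(\mathcal D)$ is $\bigwedge^n(E\otimes\mathcal Q\oplus F\otimes\mathcal R)\otimes\operatorname{Sym}(\eta)$. Here $n$ is the degree in $\psi$, and (3) follows. $\bullet$

The part with $t=0$ resolves the variety of pairs with $\psi\phi=0$ and $\operatorname{rank}\psi<r$. This is one of the varieties studied by Lőrincz [L].

**Proposition 6.** *(a) Let $\Lambda$ be $A$ or $B$. Then $\operatorname{Tor}^\Lambda(C)$ is obtained from $\operatorname{Tor}^\Lambda(\bar C)$ by cancelling pairs of isomorphic irreducible representations. Each pair consists of a* source, *of some homological degree $h$ and $a$-degree $t$, and a* target, *of homological degree $h-1$ and $a$-degree greater than $t$.*

*(b) For $k\ge0$, one has $[\nu,\alpha,t]\cong[\tilde\nu,\tilde\alpha,t+k]$ if and only if $\tilde\nu=(e^k,\nu)$ and $\alpha=(f^k,\tilde\alpha)$, up to trailing zeros.*

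*Proof.* Filter the Koszul complex of $C$ over $\Lambda$ by $a$-degree. The filtration is finite in each bidegree, and its associated graded complex is the Koszul complex of $\bar C$. The resulting equivariant spectral sequence gives (a). The isomorphism in (b) says that $\tilde\nu'=\nu'+(k^e)$ and $\alpha'=\tilde\alpha'+(k^f)$. $\bullet$

**Corollary.** *If $r_0=0$ or $r=1$, then $\operatorname{Tor}^B(C)=\operatorname{Tor}^B(\bar C)$.*

Indeed, in the first case $\mathcal M=0$, so $t=0$ throughout (2). In the second case $\tilde\nu$ has no parts. The first case is the main theorem of [KW].

## 3. The resolution of $C$ over $A$.

From here on $r\ge2$. If $\nu_{r-1}=0$, put $\nu^+=(e,\nu_1,\dots,\nu_{r-2})$. The map $\nu\mapsto\nu^+$ is a bijection onto the partitions in $(e^{r-1})$ with first part $e$.

To prove that a pair cancels, we bound $\operatorname{Tor}(C)$ in a second way, on $X$. The device of forcing cancellations by comparing two upper bounds also appears in the splitting method of [L]. Our second bound requires knowing how the multiplier acts in the case $r_0=0$.

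Let $\dim W=r$. For $\nu\subset(e^{r-1})$ and $0\le N\le f$, put
$$T_{\nu,N}(W)=S_{\nu'}E\otimes{\textstyle\bigwedge^N}F\otimes H^*(\mathbf P,\ S_\nu\mathcal Q\otimes\mathcal R^N),$$
where $\mathbf P$ is the variety $Y$ for $V=W$. This representation is zero or irreducible. By the Corollary, these are the summands of $\operatorname{Tor}^{B(W)}(C(W))$, and $T_{\nu,N}(W)$ has homological degree at most $|\nu|+N$.

Call $(\nu,N)$ *upper* if $\nu_{r-1}=0$ and $N=f$, *lower* if $\nu_1=e$ and $N=0$, and *ordinary* otherwise.

**Proposition 7.** *As an equivariant $\mathbf K[a]$-module,*
$$\operatorname{Tor}^{A(W)}(C(W))=\bigoplus_{\text{ordinary}}T_{\nu,N}(W)\otimes\mathbf K[a]\ \oplus\ \bigoplus_{\text{lower}}T_{\nu,0}(W)\otimes\mathbf K[a]/(a).$$
*Each $T_{\nu,N}(W)$ keeps its homological degree.*

*Proof.* Tensor the minimal $B(W)$-resolution of $C(W)$ with $\mathbf K$ over $A(W)$. This gives a complex $\bigoplus T_{\nu,N}\otimes\mathbf K[a]$ whose homology is the left side. Its differential is divisible by $a$. By Proposition 6(b) with $s=1$, the only components that can be non-zero are
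$$T_{\nu,f}\to T_{\nu^+,0}\cdot a\qquad(\nu_{r-1}=0).$$
Each of these is zero or an isomorphism, so it suffices to show that none is zero. If one were, then
$$T_{\tau,0}=S_{\tau'}E\otimes S_\tau W,\qquad \tau=\nu^+,$$
would occur in $\operatorname{Tor}^{A(W)}(C(W)[a^{-1}])$. As a weight of $W$, $\tau$ has first entry $e$ and $r$-th entry $0$.

Let $C'$ be the universal ring of the transposed complex $W\to F^*\to E^*$, of format $(r,f,e)$, and let $a'$ be its multiplier. By Proposition 1(b), setting $a'=\pm a^{-1}$ gives an equivariant isomorphism of $A(W)$-algebras $C'[a'^{-1}]\cong C(W)[a^{-1}]$.

Apply the Corollary to $C'$ and invert $a'$. It follows that every irreducible representation of $\mathrm{GL}(F)\times\mathrm{GL}(W)$ in $\operatorname{Tor}^{A(W)}(C(W)[a^{-1}])$ has the form
$${\textstyle\bigwedge^N}F^*\otimes S_{\sigma'}W\otimes(\det F\otimes\det W)^k,\qquad \sigma\subset(r^{e-1}),\quad k\in\mathbf Z .$$
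The group $\mathrm{GL}(F)$ acts trivially only if $(N,k)$ is $(0,0)$ or $(f,1)$. In the first case the weight of $W$ has first entry at most $e-1$. In the second it has $r$-th entry at least $1$. Neither weight is $\tau$. $\bullet$

We return to arbitrary $g$. Let $\mathcal H_n$ be the sheaf on $X$ with fibres $\operatorname{Tor}_n^{A(W)}(C(W))$, and let $\mathcal N=\ker(U\otimes\mathcal O_X\to\mathcal L)$.

**Proposition 8.** *(a) Every irreducible representation in $\operatorname{Tor}_i^A(C)$ occurs in some $H^j(X,\mathcal H_n\otimes\bigwedge^m(F\otimes\mathcal S))$ with $n+m-j=i$.*

*(b) Every irreducible representation in $\operatorname{Tor}^B(C)$ occurs in one of the spaces*
$$H^*\big(X,\ T_{\sigma,N}(\mathcal W)\otimes{\textstyle\bigwedge^m}(F\otimes\mathcal S)\otimes{\textstyle\bigwedge^u}\mathcal N\big),\qquad(\sigma,N)\text{ ordinary},\tag{4}$$
$$H^*\big(X,\ T_{\sigma,0}(\mathcal W)\otimes{\textstyle\bigwedge^m}(F\otimes\mathcal S)\big)\otimes{\textstyle\bigwedge^u}U,\qquad(\sigma,0)\text{ lower}.\tag{5}$$

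*Proof.* We apply (1) to $\mathcal C$. The subbundle $F\otimes\mathcal S$ of $F\otimes V$ acts on $\mathcal C$ by zero. So the powers of the ideal it generates in the exterior algebra filter $\operatorname{Kos}_A(\mathcal C)$ by subcomplexes of $\operatorname{Sym}(\mathcal L)$-modules. The $m$-th quotient is the fibrewise Koszul complex of $C(W)$ over $A(W)$, tensored with $\bigwedge^m(F\otimes\mathcal S)$ and shifted by $m$.

Refine this filtration by canonical truncations. We get a finite equivariant filtration whose quotients are quasi-isomorphic, as complexes of $\operatorname{Sym}(\mathcal L)$-modules, to the sheaves $\mathcal H_n\otimes\bigwedge^m(F\otimes\mathcal S)$ placed in degree $n+m$. This proves (a).

The complex $\operatorname{Kos}_B(\mathcal C)$ is obtained from $\operatorname{Kos}_A(\mathcal C)$ by applying the exact functor $\operatorname{Kos}_{\operatorname{Sym}U}$. By Proposition 7, $\mathcal H_n$ is a sum of modules $T_{\sigma,N}(\mathcal W)\otimes\operatorname{Sym}(\mathcal L)$ with $(\sigma,N)$ ordinary, and modules $T_{\sigma,0}(\mathcal W)$, killed by $U$, with $(\sigma,0)$ lower. The Koszul homology of $\operatorname{Sym}(\mathcal L)$ is $\bigwedge^\bullet\mathcal N$, and that of $\mathcal O_X$ is $\bigwedge^\bullet U\otimes\mathcal O_X$. This proves (b). $\bullet$

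**Definition.** A *triple* $(\nu,\alpha,\gamma)$ consists of partitions $\nu\subset(e^{r-1})$, $\alpha\subset(f^s)$ and $\gamma=(\gamma_1,\dots,\gamma_s)$ such that
$$\gamma_1\ge\alpha_1\ge\gamma_2\ge\dots\ge\gamma_s\ge\alpha_s$$
and such that $w=(\nu+t,\gamma)$ is regular, where $t=|\gamma|-|\alpha|$. The triple is

- *of type I* if $\nu_{r-1}=0$, $\alpha_1=f$, $\gamma=(f+t,\alpha_2,\dots,\alpha_s)$ and $t+1\ge\alpha_2$ (with $\alpha_2=0$ if $s=1$);
- *of type II* if $\nu_1=e$, $\alpha_s=0$, $\gamma=(t,\alpha_1,\dots,\alpha_{s-1})$ and $t\ge1$.

**Theorem 1.** *For every format with $r_1\ge2$, the $i$-th term of the minimal free resolution of $C$ over $A$ is*
$$\bigoplus\ S_{\nu'}E\otimes S_{\alpha'}F\otimes\Delta^t\otimes V[\Sigma(w)]\otimes A .$$
*The sum is over the triples of neither type with $|\nu|+|\alpha|-\ell(w)=i$. No irreducible representation occurs twice in $\operatorname{Tor}^A_\bullet(C)$.*

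*Proof.* By (3), Pieri's rule and Proposition 2, the same sum taken over all triples gives $\operatorname{Tor}_i^A(\bar C)$. We first find the repetitions in it.

Suppose that two distinct triples $(\nu,\alpha,\gamma)$ and $(\tilde\nu,\tilde\alpha,\tilde\gamma)$, of $a$-degrees $t$ and $t+k$ with $k\ge0$, give the same representation. They have the same set $\Sigma$. A triple is determined by its representation and its $a$-degree, so $k\ge1$.

By Proposition 6(b), $\tilde\nu_1=e$, and so $e+t+k+g-1\in\Sigma$. On the other hand, the entries of $w+\rho$ coming from $\nu$ are at most $e+t+g-1$. Those coming from $\gamma$ are at most
$$\gamma_1+s-1\le f+t+s-1=e+t+g .$$
Hence $k=1$, $\alpha_1=f$ and $\gamma=(f+t,\alpha_2,\dots,\alpha_s)$. Moreover $\nu_{r-1}=0$, $\tilde\nu=\nu^+$ and $\tilde\alpha=(\alpha_2,\dots,\alpha_s,0)$.

Remove from $\Sigma$ the entries coming from $\tilde\nu$. The remaining entries, which come from $\tilde\gamma$, are $t+s$ and $\alpha_j+s-j$ for $2\le j\le s$. The largest of them is $\tilde\gamma_1+s-1\ge\alpha_2+s-1$, so it must be $t+s$. Thus $\tilde\gamma=(t+1,\alpha_2,\dots,\alpha_s)$ and $t+1\ge\alpha_2$.

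So the first triple has type I and the second has type II. Conversely, these formulas match the triples of type I bijectively with those of type II, and matched triples give the same representation. By Proposition 6, nothing else can cancel.

It remains to show that every matched pair does cancel. Let $Z$ be the representation of a triple of type I. Here $\ell(w)=r-1$, so it suffices to show that $Z$ does not occur in $\operatorname{Tor}^A_i(C)$ for $i=|\nu|+|\alpha|-r+1$.

Suppose that it does. By Propositions 7 and 8(a), $Z$ occurs in the cohomology of some
$$T_{\sigma,N}(\mathcal W)\otimes\mathcal L^u\otimes S_{\beta'}F\otimes S_\beta\mathcal S,$$
where $(\sigma,N)$ is not upper, $\beta\subset(f^{r_0})$, and $i\le|\sigma|+N+|\beta|$. Comparing degrees in $E$ and in $F$ gives
$$|\sigma|=|\nu|+e(u-t),\qquad N+|\beta|=|\alpha|-f(u-t).$$
So $i\le|\nu|+|\alpha|-r(u-t)$, which forces $u\le t$.

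By Proposition 2, applied on $\mathbf P$ and then on $X$, the set $\Sigma$ consists of the entries of $(\sigma+u,\,N+u,\,\beta)+\rho$. The entries coming from $\sigma$ and $\beta$ are smaller than $e+t+g$, which belongs to $\Sigma$. Therefore $N+u+g-r=e+t+g$, that is, $N=f$ and $u=t$. The action of $\mathrm{GL}(E)$ now gives $\sigma=\nu$. So $(\sigma,N)$ is upper, a contradiction. $\bullet$

**Remark.** For $r_1=1$ nothing cancels, by Proposition 6(b), and (3) is already the answer. So the terms of the resolution over $A$ are determined for every format.

## 4. The resolution of $C$ over $B$.

We begin with $r_0=1$. Then $g=r+1$ and $s=2$. With $\Theta=\Delta\otimes\det V$, we have
$$U=V^*\otimes\Theta,\qquad\mathcal M\otimes\Delta=\mathcal Q^*\otimes\Theta,\qquad\mathcal N=\mathcal W^*\otimes\Theta .$$
It is convenient to index the terms by the entries of weights shifted by $\rho=(r,\dots,1,0)$.

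**Definition.** A *tuple* $x=(I,L,p,q)$ consists of

- a subset $I=\{n_1>\dots>n_{r-1}\}$ of $\{2,\dots,f\}$;
- a set $L=\{l_1>\dots>l_{r-1}\}$ with $l_j\in\{n_j,n_j-1\}$ for all $j$;
- two elements $p>q$ of $\{0,\dots,f+1\}\setminus L$.

Put
$$\nu_j=n_j-(r+1-j),\qquad\alpha=(p-1,q),\qquad t=\sum_j(n_j-l_j),\qquad\Sigma=L\cup\{p,q\},$$
$$Z(x)=S_{\nu'}E\otimes S_{\alpha'}F\otimes V[\Sigma]\otimes\Theta^t,$$
$$h(x)=|\nu|+|\alpha|+t-\#\{l\in L:l<p\}-\#\{l\in L:l<q\}.$$
The tuple is *critical* if
$$p=f+1,\qquad 2\in I,\qquad 1\in\Sigma,\qquad q+1\in I,\qquad q+2\in I\cup\{f+1\}.$$
In that case $1\le q\le f-1$, and the *partner* $x^+$ of $x$ is determined by
$$I^+=\{f,\,n_1-1,\dots,n_{r-2}-1\},\qquad(p^+,q^+)=(q+1,0),\qquad\Sigma^+=\Sigma-1 .$$

Apply Pieri's rule to $S_\nu\mathcal Q\otimes\bigwedge^t\mathcal Q^*$, and then Proposition 2. Formula (2) becomes
$$\operatorname{Tor}^B_i(\bar C)=\bigoplus_{h(x)=i}Z(x).\tag{6}$$

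**Proposition 9.** *(a) If $x$ is critical, then $x^+$ is a tuple of $a$-degree $t+1$, and $Z(x^+)\cong Z(x)$.*

*(b) Let $x\ne y$ be tuples of $a$-degrees $t$ and $t+k$, $k\ge0$, with $Z(x)\cong Z(y)$. Then either $h(x)=h(y)$, or $x$ is critical and $y=x^+$.*

*Proof.* Put $n_0=l_0=f+1$.

(a) There is an index $j\ge0$ with $n_j=q+2$ and $n_{j+1}=q+1$. Since $q\notin L$, we have $l_{j+1}=q+1$, and hence $l_j=q+2$. Lower these two entries of $(l_0,\dots,l_{r-1})$ by one, and call the result $(m_0,\dots,m_{r-1})$. This sequence lists $\Sigma\setminus\{q+2\}$ in decreasing order. It satisfies $m_i\in\{n_i,n_i-1\}$ for all $i$, and $m_{r-1}=1$.

So $x^+$ is a tuple, with $L^+=\{m_0-1,\dots,m_{r-2}-1\}$. Its $a$-degree is $(t+2)-(n_{r-1}-m_{r-1})=t+1$. Its partitions are $\nu^+$ and $(q,0)$, while $\alpha=(f,q)$. Proposition 6(b) and the equality $\Sigma^+=\Sigma-1$ give $Z(x^+)\cong Z(x)$.

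(b) Mark the data of $y$ with a tilde. We have $\tilde\Sigma=\Sigma-k$. If $k=0$, then $x=y$. So $k$ is $1$ or $2$, by Proposition 6(b). If $k=2$, then $(p,q)=(f+1,f)$ and $(\tilde p,\tilde q)=(1,0)$, and both $h(x)$ and $h(y)$ equal $|\nu|+t+2e+2$.

Let $k=1$. Then $p=f+1$, $n_{r-1}=2$, $\tilde I=I^+$ and $(\tilde p,\tilde q)=(q+1,0)$. In particular, $1$ and $q+2$ lie in $\Sigma$. Write $\tilde L+1=\{m_0>\dots>m_{r-2}\}$ and put $m_{r-1}=1$. The decreasing sequences $(l_0,\dots,l_{r-1})$ and $(m_0,\dots,m_{r-1})$ list $\Sigma\setminus\{q\}$ and $\Sigma\setminus\{q+2\}$, and $l_i,m_i\in\{n_i,n_i-1\}$ for all $i$.

Choose $j$ with $l_j=q+2$. Then $m_j$ is the next smaller element of $\Sigma$. It differs from $l_j$ by at most one, so $m_j=q+1$. It follows that $l_{j+1}=q+1$ and $m_{j+1}=q$. Therefore $n_j=q+2$ and $n_{j+1}=q+1$. So $x$ is critical and $y=x^+$. $\bullet$

**Theorem 2.** *Let $r_0=1$ and $r_1\ge2$. The $i$-th term of the minimal free resolution of $C$ over $B$ is*
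$$\bigoplus Z(x)\otimes B,$$
*where $x$ runs over the tuples with $h(x)=i$ that are neither critical nor the partner of a critical tuple.*

*Proof.* By Propositions 6 and 9, the only pairs that can cancel in (6) are the pairs $x,x^+$. So it suffices to show that $Z(x)$ does not occur in $\operatorname{Tor}^B(C)$ when $x$ is critical. We check that it occurs in none of the spaces (4) and (5).

The bundle $\mathcal S$ has rank one, so $\bigwedge^m(F\otimes\mathcal S)=\bigwedge^mF\otimes\mathcal S^m$ with $0\le m\le f$. Put $I(\sigma)=\{\sigma_j+r+1-j\}\subset\{2,\dots,f\}$. Proposition 2 and Pieri's rule give two facts.

(i) The space (4) is zero if $N+1\in I(\sigma)$. Otherwise it is a sum of representations
$$S_{\sigma'}E\otimes{\textstyle\bigwedge^N}F\otimes{\textstyle\bigwedge^m}F\otimes V[\Sigma']\otimes\Theta^u,$$
where $\Sigma'$ is obtained from $I(\sigma)\cup\{N+1\}$ by lowering $u$ elements by one and then adjoining $m$.

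(ii) The space (5) is zero if $m\in I(\sigma)\cup\{1\}$.

Suppose that $Z(x)$ occurs in (4), or in (5), where we put $N=0$. Then $S_{\alpha'}F\otimes(\det F)^{t-u}$ occurs in $\bigwedge^NF\otimes\bigwedge^mF$. Since $\alpha'=(2^q,1^{f-q})$ with $0<q<f$, we have $u=t$ or $u=t+1$.

Let $u=t$. Then $\sigma=\nu$ and $N+m=f+q$. So $N>0$, and we are in (4) with $\Sigma'=\Sigma$. The element $f+1$ of $\Sigma$ can only be $N+1$. Hence $N=f$. Since $2\in I$, we have $\nu_{r-1}=0$, so $(\sigma,N)$ is upper. This is excluded in (4).

Let $u=t+1$. Then $\sigma=\nu^+$, $I(\sigma)=I^+$ and $N+m=q$. Since $x$ is critical,
$$q\in I^+\cup\{1\}\qquad\text{and}\qquad q+1\in I^+ .$$
If $N=0$, then $(\sigma,N)$ is lower and $m=q$, so the space is (5), and it vanishes by (ii). If $N>0$, we are in (4) with $\Sigma'=\Sigma-1$, which contains $0$. All elements of $I^+\cup\{N+1\}$ are at least $2$, so $m=0$. Then $N+1=q+1\in I^+$, and the space vanishes by (i). $\bullet$

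**Example.** For the format $(1,3,3)$ there are no critical tuples. The ranks are $1,15,35,42,35,15,1$, in agreement with the resolution of the $4\times4$ Pfaffians of a generic alternating $6\times6$ matrix.

**Example.** Take the format $(2,5,4)$. Weyl's dimension formula, applied to (6), gives the Betti numbers of $\bar C$:
$$1,\ 53,\ 340,\ 1153,\ 2606,\ 4568,\ 5654,\ 4568,\ 2606,\ 1153,\ 340,\ 53,\ 1 .$$
There are two critical tuples, $(\{3,2\},\{3,2\},6,1)$ with $h=4$ and $(\{5,2\},\{5,1\},6,4)$ with $h=9$. Each has a representation of dimension $50$. So the Betti numbers of $C$ are
$$1,\ 53,\ 340,\ 1103,\ 2556,\ 4568,\ 5654,\ 4568,\ 2556,\ 1103,\ 340,\ 53,\ 1 .$$

Next we take $r_1=2$ and let $r_0$ be arbitrary. Write $c^\gamma_{\alpha\beta}$ for the Littlewood–Richardson coefficients.

**Theorem 3.** *Let $r_1=2$. The $i$-th term of the minimal free resolution of $C$ over $B$ is*
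$$\bigoplus\ \Big({\textstyle\bigwedge^n}E\otimes S_{\alpha'}F\otimes\Delta^t\otimes S_\kappa V\Big)^{\oplus c^\gamma_{\alpha\beta}}\otimes B,\qquad\kappa=(\gamma_1-1,\dots,\gamma_j-1,\ n+j,\ \gamma_{j+1},\dots,\gamma_{g-1}).$$
*The sum is over integers $0\le n\le e$, $t\ge0$, $0\le j\le g-1$ and partitions $\alpha,\beta,\gamma$ with at most $g-1$ parts, subject to these conditions:*

- *$\alpha_1\le f$;*
- *$|\beta|=2t$, and $\beta=(b_1,\dots,b_d\mid b_1+1,\dots,b_d+1)$ in Frobenius notation;*
- *$\kappa$ is non-increasing;*
- *$n+|\alpha|+t-j=i$.*

*Proof.* Now $\mathcal Q$ is a line bundle, $\nu=(n)$, and $\mathcal M=\bigwedge^2\mathcal R$. The bundle $\bigwedge^t(\bigwedge^2\mathcal R)$ is the sum of the $S_\beta\mathcal R$ with $\beta$ as in the statement [W, Proposition 2.3.9]. So (2) and Proposition 2 show that the displayed sum is $\operatorname{Tor}^B_i(\bar C)\otimes B$.

Suppose that a pair cancels, with source data $n,\alpha,t,j$ and target data $\tilde n,\tilde\alpha,\tilde t,\tilde j$. By Proposition 6(b),
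$$n=0,\qquad\tilde n=e,\qquad\tilde t=t+1,\qquad|\alpha|=|\tilde\alpha|+f .$$
The homological degrees differ by $f-e-1-j+\tilde j=1-j+\tilde j$, so $j=\tilde j$. The entry $\kappa_{j+1}$ then equals $j$ for the source and $e+j$ for the target. This is impossible, so nothing cancels. $\bullet$

Finally we record what holds over $B$ in general. Call $(\nu,\alpha)$ a *boundary pair* if $\nu_{r-1}=0$ and $\alpha_1=f$, or if $\nu_1=e$ and $\alpha_s=0$.

**Theorem 4.** *Let the format be arbitrary, with $r_1\ge2$. Then $\operatorname{Tor}^B_i(C)$ is isomorphic to a subrepresentation of the right side of (2), and the following hold.*

*(a) If $(\nu,\alpha)$ is not a boundary pair, then for all $i$ and $t$ the multiplicity space of $[\nu,\alpha,t]$ in $\operatorname{Tor}^B_i(C)$ is*
$$H^{|\nu|+|\alpha|+t-i}\big(Y,\ S_\nu\mathcal Q\otimes S_\alpha\mathcal R\otimes{\textstyle\bigwedge^t}\mathcal M\big).$$
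*For $\nu=\alpha=0$, this is the degree $t$ part of $\operatorname{Tor}_i$ of the Plücker coordinate ring of $X$ over $\operatorname{Sym}(\bigwedge^rV)$.*

*(b) For $i\le e$, $\operatorname{Tor}^B_i(C)$ equals the right side of (2).*

*(c) Equality holds for all $i$ if $r_0=0$ or $r_1=2$. In every other case it fails for $i=e+1$.*

*Proof.* The first assertion and the formula in (a) follow from Proposition 6. The Plücker ring is $\bigoplus_tS_{(t^r)}V=H^0(Y,\operatorname{Sym}(\det\mathcal Q\otimes\mathcal R))$, and this sheaf has no higher cohomology. Its Koszul homology over $\operatorname{Sym}(\bigwedge^rV)$ is $\bigwedge^\bullet\mathcal M$. So (1) gives the last assertion of (a).

(b) Fix $\nu$ and consider the sheaf $S_\nu\mathcal Q\otimes\operatorname{Sym}(F\otimes\mathcal Q\oplus\eta)$. It has no higher cohomology. Let $M_\nu$ be its module of sections over $\Lambda=\operatorname{Sym}(F\otimes V\oplus U)$. As in the proof of Proposition 5, the part of (2) indexed by $\nu$ is $S_{\nu'}E\otimes\operatorname{Tor}^\Lambda_{i-|\nu|}(M_\nu)$.

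For each summand $S_\mu\mathcal Q$ of $S_\nu\mathcal Q\otimes\operatorname{Sym}(F\otimes\mathcal Q)$, the multiplication map
$$H^0(S_\mu\mathcal Q)\otimes\operatorname{Sym}^tU\to H^0(S_\mu\mathcal Q\otimes\operatorname{Sym}^t\eta)$$
is non-zero and has irreducible target. So $M_\nu$ is generated in $a$-degree zero. Hence every term of (2) with $t\ge1$ has $i\ge|\nu|+1$. The target of a cancelling pair has $t\ge1$ and $|\nu|\ge e$, so it lies in homological degree at least $e+1$.

(c) The first statement is the Corollary of section two together with Theorem 3. Let $r\ge3$ and $r_0=1$. The tuple with $I=L=\{2,\dots,r\}$, $p=f+1$ and $q=1$ is critical and has $h=e+2$. By Theorem 2, it cancels against its partner in degree $e+1$.

Now let $r\ge3$ and $r_0>1$. Write $V=V'\oplus V''$ with $\dim V'=r+1$, and take invariants under the group $\mathbf K^*$ scaling $V''$. This exact functor sends $B(V)$ to $B(V')$. The invariants of $C(V)$ surject onto $C(V')$, and by Proposition 3 this map is an isomorphism respecting the filtrations. So the functor sends the Koszul complexes of $C(V)$ and $\bar C(V)$ to those of $C(V')$ and $\bar C(V')$. The failure of equality for $V'$ therefore implies its failure for $V$. $\bullet$
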